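\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\suc}{\succcurlyeq}
\newcommand{\nit}[1]{\underline{#1}}
\DeclareMathOperator\PC{PC}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Ker{Ker}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theo*}{Theorem}

\title[Parabolic subgroups of $B(G_{31})$]{Parabolic subgroups of $B(G_{31})$: a short proof through $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36, Secondary 20F55}
\keywords{Complex braid groups, Artin groups, Parabolic subgroups, Curve graph.}

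\begin{document}

\begin{abstract}
Garnier proved that the parabolic subgroups of the complex braid group $B(G_{31})$ are stable under intersection, that an element and its nonzero powers have the same parabolic closure, and that adjacency in the curve graph amounts to the commutation of two central elements. His proof uses a Garside groupoid and several computer verifications. We give a short proof of these theorems, with no computation. It rests on the prefix order of the Artin group of type $E_8$, in which $B(G_{31})$ is the centralizer of a square root of the Garside element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gonz\'alez-Meneses and Marin \cite{GM} defined the parabolic subgroups of a complex braid group as its local fundamental groups. They extended to these subgroups the results of Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW} on spherical Artin groups, for every irreducible complex reflection group other than $G_{31}$. That group was then treated by Garnier \cite{Gar}. The purpose of this article is to give a simpler proof of his three main theorems. Throughout, we write $B:=B(G_{31})$ and $x^a:=a^{-1}xa$.

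\begin{theo*}(Theorem \ref{theo:closure})
Each $x\in B$ lies in a smallest parabolic subgroup $\PC(x)$ of $B$, and $\PC(x^m)=\PC(x)$ for all $m\neq 0$.
\end{theo*}

\begin{theo*}(Theorem \ref{theo:intersection})
Any family of parabolic subgroups of $B$ has a parabolic intersection.
\end{theo*}

The third theorem concerns the \nit{curve graph}. Its vertices are the irreducible parabolic subgroups of $B$. Two distinct vertices $B_1,B_2$ are adjacent when one contains the other, or when $B_1\cap B_2=[B_1,B_2]=1$. The center of an irreducible parabolic subgroup $B_0$ is infinite cyclic \cite{BMR,Bes,DMM}, and $z_{B_0}$ denotes its generator with positive image under the natural morphism $B\to\Z$.

\begin{theo*}(Theorem \ref{theo:adjacency})
Let $B_1,B_2$ be irreducible parabolic subgroups of $B$. Then $B_1=\PC(z_{B_1})$. For $g\in B$, the equalities $(B_1)^g=B_2$ and $(z_{B_1})^g=z_{B_2}$ are equivalent. Finally, $B_1$ and $B_2$ are adjacent exactly when $z_{B_1}$ and $z_{B_2}$ are distinct commuting elements.
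\end{theo*}

In \cite{Gar}, these results are obtained in the Springer groupoid, which Bessis \cite{Bes} built from the dual braid monoid of type $E_8$. Parabolic subgroupoids are compared with local fundamental groups through the Lyashko--Looijenga map, and the conjugacy theory of \cite{GM} is then carried over to the groupoid. Several steps, among them the analysis of minimal conjugators and the adjacency criterion, are checked by computer.

We use instead the classical monoid of the Artin group $A$ of type $E_8$. The group $G_{31}$ centralizes an element $J$ of the Weyl group with $J^2=-1$. This element is a complex structure on $\R^8$, so the ordinary Weyl chambers decompose the space on which $G_{31}$ acts. It lifts to a square root $\rho\in A$ of the Garside element, and the chambers of the universal cover of the hyperplane complement of $G_{31}$ turn out to be indexed by the sublattice $\{a\in A\mid a\pre\rho a\}$. Both $B$ and its parabolic subgroups can be read from this sublattice.

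\begin{theo*}(Proposition \ref{prop:cover} and Theorem \ref{theo:traces})
There is an isomorphism $B\simeq C_A(\rho)$ under which the parabolic subgroups of $B$ are the groups $B\cap P$, where $P$ ranges over the parabolic subgroups of $A$.
\end{theo*}

This reduces the three theorems to statements on $A$, which are known from \cite{CGGW}. We prove them anyway in Section \ref{sec:artin}, since the lattice order gives short proofs of them too. In particular, we obtain the stability under intersection directly from a finiteness argument, with no summit sets or recurrent elements. Our only inputs are the basic properties of spherical Artin groups listed in Section \ref{sec:reminders}, the description of $G_{31}$ as a regular centralizer, and, for the third theorem, the cyclicity of centers that its statement presupposes. Two further results of \cite{Gar}, the description of parabolic subgroups in Springer groupoids and their list in terms of diagrams, are neither used nor reproved.

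Several ingredients have antecedents. The isomorphism $B\simeq C_A(\rho)$ is a case of a conjecture from \cite{BDM}, proved in \cite[Theorem 12.4]{Bes}; we recover it along the way. Conjugating a root of the full twist by its prefixes is an idea of \cite{BM,DM}, and He and Nie \cite{HN} studied such conjugations by means of chambers and eigenspaces. Meets of conjugating elements come from \cite{FGM}, and they are used in \cite{GM,Gar} to standardize two parabolic subgroups at once. The groupoid approach is pursued in the thesis \cite{Thesis}, which we were unable to consult. As we recall, it also relates the parabolic subgroups of a regular centralizer to those of the ambient braid group, so we claim no priority for the statement of the last theorem above. Lastly, the preprint \cite{OAI} announces the intersection property for all Artin groups. That statement does not address $B(G_{31})$, and we do not use it.

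\section{Parabolic subgroups of the Artin group of type $E_8$}\label{sec:artin}

In this section we establish the properties of $A$ that will later be transferred to $B$.

\subsection{Chambers, prefix order}\label{sec:reminders}

Let $W$ be the Weyl group of type $E_8$, acting on $V:=\R^8$. Its reflecting hyperplanes are called \nit{walls}, and we fix an open chamber $C$. Let $A$ be the Artin group of $W$, with standard generating set $S$, positive monoid $A^+$, length morphism $\ell:A\to\Z$, and projection $a\mapsto\bar a$ onto $W$. For $I\subset S$, we write $A_I:=\langle I\rangle$, and $W_I$ for its image in $W$. The $A_I$ are the \nit{standard} parabolic subgroups of $A$, and their conjugates are the \nit{parabolic} subgroups. The \nit{components} of $I$ are its connected components in the Coxeter graph.

The following facts are classical \cite{BS,Del}; see also \cite[Chapter IX]{DDGKM}.

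\begin{enumerate}[(F1)]
\item Set $a\pre b$ when $a^{-1}b\in A^+$. This is a lattice order on $A$, invariant under left multiplication, and its intervals $[a,b]$ are finite. Two positive words for the same element are related by braid relations. In particular the set $\supp(x)\subset S$ of letters of $x\in A^+$ is well defined.
\item The join $\Delta_I$ of $I$ has support $I$, conjugation by $\Delta_I$ permutes $I$, and $\Delta_I^2$ is central in $A_I$. We have $A_I=\bigcup_{n\geqslant0}[\Delta_I^{-n},\Delta_I^n]$. Thus each coset $aA_I$ is a sublattice of $A$, and contains the interval between any two of its elements. A positive element lies in $A_I$ if and only if its support lies in $I$, and $A_I\cap A_K=A_{I\cap K}$. The element $\Delta:=\Delta_S$ is central, and $\bar\Delta=-1$.
\item The elements of $[1,\Delta]$, called \nit{simple}, are the lifts of reduced words, and they map bijectively onto $W$. The image of $\Delta_I$ is the longest element of $W_I$. For $u,v$ simple, $u\pre v$ holds if and only if each wall separating $C$ from $\bar uC$ separates $C$ from $\bar vC$. The simple elements with no prefix in $I$ form the interval $[1,\Delta_I^{-1}\Delta]$.
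\end{enumerate}

We will constantly use that $x^a$ is positive if and only if $a\pre xa$. It follows that, for a fixed $x$, the set of $a\in A$ such that $x^a$ is positive is a sublattice of $A$.

\subsection{Positive conjugates}

\begin{lem}\label{lem:simultaneous}
Let $x_1,\ldots,x_k\in A$ commute pairwise. Assume that for each $i$, some power $x_i^m$ with $m\geqslant1$ is conjugate to a positive element. Then there is $a\in A$ such that all the $(x_i)^a$ are positive.
\end{lem}
\begin{proof}
Since $\Delta$ is central, a product of two subsets of $A$ which are bounded below is bounded below. If $x_i^m=cyc^{-1}$ with $y$ positive, then $x_i^{qm+j}=x_i^jcy^qc^{-1}$, so that $\{x_i^n\mid n\geqslant0\}$ is bounded below. Hence so is the monoid $M$ generated by the $x_i$. Among the meets $a=y_1\wedge\cdots\wedge y_n$ of finitely many elements of $M$, we may thus choose one of minimal length. It is a lower bound for $M$, and therefore $a\pre x_iy_1\wedge\cdots\wedge x_iy_n=x_ia$ for all $i$.
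\end{proof}

The next lemma goes back to \cite{Par,God} for $x=\Delta_I^2$, and to \cite{CGGW} in general. As in \cite{CGGW}, we argue with minimal conjugators.

\begin{lem}\label{lem:support}
Assume that $x$ and $x^u$ are positive, with supports $I$ and $K$. Then $u=pr$ with $p\in A_I$ and $I^r=K$. In particular, $(A_I)^u=A_K$ and $(\Delta_I^2)^u=\Delta_K^2$.
\end{lem}
\begin{proof}
Suppose first that $u$ is a minimal conjugator of $x$, that is, minimal among the elements $u'\succ1$ with $x^{u'}$ positive. As $x^\Delta$ and $x^{\Delta_I}$ are positive, minimality gives $u\pre\Delta$, and either $u\pre\Delta_I$ or $u\wedge\Delta_I=1$. In the first case, $u\in A_I$ and $K\subset I$. We claim that $I^u=K$ in the second case.

Set $d:=\Delta_I^{-1}\Delta$, so that $u\in[1,d]$. For $s\in I$ and $v\in[1,d]$, define $f_s(v):=s^{-1}(s\vee v)$. Since $s^d\in S$, we have $v\pre d\pre sd$, whence $f_s(v)\in[1,d]$. Since $s\not\pre v$, we have $\ell(f_s(v))\geqslant\ell(v)$. If equality holds, then $s\vee v=vt$ for some $t\in S$. The simple element $vt$ has $s$ as a prefix while $v$ does not, so the exchange condition gives $vt=sv$. In other words, equality forces $f_s(v)=v$ and $s^v\in S$.

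Write $x=s_1\cdots s_n$ with $s_i\in I$, and set $v_0:=u$ and $v_i:=f_{s_i}(v_{i-1})$. From $u\pre xu$ we get $v_i\pre s_{i+1}\cdots s_nu$ by induction, so $v_n\pre u$. The nondecreasing sequence $\ell(v_i)$ is therefore constant. Hence $v_i=u$ and $(s_i)^u\in S$ for all $i$, which proves the claim.

In general, we may multiply $u$ by a power of $\Delta$ to make it positive. It is then a product of successive minimal conjugators, so $|K|\leqslant|I|$. By symmetry, conjugate positive elements have supports of the same size. Each factor thus either lies in the subgroup generated by the current support and leaves this support unchanged, or conjugates the current support onto the next one. Moving the factors of the first kind to the left gives $u=pr$. Lastly, $p$ centralizes $\Delta_I^2$, and conjugation by $r$ is an isomorphism between the monoids generated by $I$ and by $K$, so it sends $\Delta_I$ to $\Delta_K$.
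\end{proof}

For a parabolic subgroup $P=aA_Ia^{-1}$, we set $\omega_P:=a\Delta_I^2a^{-1}$. It is central in $P$.

\begin{cor}\label{cor:omega}
Let $P,Q$ be parabolic subgroups of $A$, and let $u\in A$.
\begin{enumerate}[(1)]
\item The element $\omega_P$ depends only on $P$, and $\omega_{P^u}=(\omega_P)^u$.
\item The group $P^u$ is standard if and only if $(\omega_P)^u$ is positive.
\item If $\omega_P$ and $\omega_Q$ commute, then $P^a$ and $Q^a$ are both standard for some $a\in A$.
\item If $\omega_P\in Q$, then $P\subset Q$. If moreover $P\neq Q$, then $P$ has a smaller image in $W$ than $Q$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), assume that $(A_I)^u=A_K$. Then $y:=(\Delta_I^2)^u$ commutes with $\Delta_K^2$, so Lemma \ref{lem:simultaneous} gives $b$ such that $y^b$ and $(\Delta_K^2)^b$ are positive. By Lemma \ref{lem:support}, these elements are $\Delta_L^2$ and $\Delta_{L'}^2$, where $A_L=(A_I)^{ub}=(A_K)^b=A_{L'}$. Thus $L=L'$ and $y=\Delta_K^2$.

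Statement (2) follows from (1) and Lemma \ref{lem:support}, and (3) from (2) and Lemma \ref{lem:simultaneous}. For (4), we may assume by (3) that $P=A_I$ and $Q=A_K$. Then $\Delta_I^2\in A_K$ gives $I\subset K$, and $W_I\subsetneq W_K$ if $I\neq K$.
\end{proof}

\subsection{Intersections, roots, commuting elements}

\begin{prop}\label{prop:intersection}
Any family of parabolic subgroups of $A$ has a parabolic intersection.
\end{prop}
\begin{proof}
By Corollary \ref{cor:omega}(4), chains of parabolic subgroups have bounded length. It is thus enough to treat $N:=P\cap Q$, where $P=aA_Ia^{-1}$ and $Q=bA_Kb^{-1}$. Choose $n$ such that
\[\Lambda:=\{(c,d)\in aA_I\times bA_K\mid \Delta^{-n}c\pre d\pre\Delta^nc\}\]
is nonempty. Ordered componentwise, $\Lambda$ is stable under joins, and $N$ acts on it by left multiplication. If $(c,d),(c',d')\in\Lambda$ satisfy $c^{-1}d=c'^{-1}d'$, then $c'c^{-1}=d'd^{-1}$ lies in $N$. Since $c^{-1}d\in[\Delta^{-n},\Delta^n]$, there are finitely many orbits. Let $\lambda=(c,d)$ be the join of a set of orbit representatives. Every element of $\Lambda$ then lies below $k\lambda$ for some $k\in N$.

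Consider the monoid
\[N^+:=\{h\in N\mid\lambda\pre h\lambda\}=\{h\in N\mid h^c\text{ and }h^d\text{ are positive}\}.\]
Given $h\in N$, take $k\in N$ with $\lambda\vee h\lambda\pre k\lambda$. Both $k$ and $h^{-1}k$ belong to $N^+$, so $N^+$ generates the group $N$.

Taking a product, we find $x\in N^+$ such that $I_0:=\supp(x^c)$ contains $\supp(h^c)$ for all $h\in N^+$. Then $N\subset P_0:=cA_{I_0}c^{-1}$. Set $K_0:=\supp(x^d)$. By Lemma \ref{lem:support}, we also have $P_0=dA_{K_0}d^{-1}$. Since $x^c\in P^c=A_I$ and $x^d\in Q^d=A_K$, we have $I_0\subset I$ and $K_0\subset K$. Hence $P_0\subset P\cap Q$, and $N=P_0$.
\end{proof}

Each $x\in A$ therefore lies in a smallest parabolic subgroup of $A$, which we denote by $P(x)$. By Corollary \ref{cor:omega}(4), we have $P(\omega_Q)=Q$ for every parabolic subgroup $Q$.

\begin{prop}\label{prop:roots}
For $x\in A$ and $m\neq0$, we have $P(x^m)=P(x)$.
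\end{prop}
\begin{proof}
We may assume that $m>0$, and we have to show that $x$ lies in $Q:=P(x^m)$. Since $x$ commutes with $x^m$, it normalizes $Q$, hence commutes with $\omega_Q$. Set $y:=x\omega_Q^n$. For $n$ large, the element $y^m=x^m\omega_Q^{mn}$ of $Q$ is conjugate to a positive element by (F2). Lemma \ref{lem:simultaneous} gives $a$ such that $y^a$ and $(\omega_Q)^a$ are positive. Then $Q^a$ is standard and contains $(y^a)^m$, which has the same support as $y^a$. Thus $y\in Q$, and $x\in Q$.
\end{proof}

\begin{lem}\label{lem:commute}
If $\Delta_I^2$ and $\Delta_K^2$ commute, then each component of $I\cup K$ is contained in $I$ or in $K$.
\end{lem}
\begin{proof}
To a positive word $x=s_1\cdots s_n$, attach the set $T(x)$ of the reflections $\bar s_1\cdots\bar s_{i-1}\bar s_i\bar s_{i-1}\cdots\bar s_1$, for $1\leqslant i\leqslant n$. Braid relations do not change this set, so it depends only on $x\in A^+$, and it increases with $x$ for $\pre$.

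Take $x=\Delta_I^2\Delta_K^2=\Delta_K^2\Delta_I^2$. As $\Delta_I^2$ has trivial image in $W$, we have $T(x)\subset W_I\cup W_K$. Let $L$ be a component of $I\cup K$. Each element of $L$ is a prefix of $x$, so $\Delta_L\pre x$, and $T(x)$ contains all the reflections of $W_L$. The sum of the simple roots indexed by $L$ is a root of $W_L$. Its reflection lies in $W_I$ only if $L\subset I$, and in $W_K$ only if $L\subset K$.
\end{proof}

\section{The case of $B(G_{31})$}

We now describe the universal cover attached to $G_{31}$ in terms of the lattice $A$, and we deduce the three theorems.

\subsection{A complex structure on $\R^8$}\label{sec:setting}

We recall the description of $G_{31}$ as a regular centralizer (\cite{Spr,DL}; see \cite[Theorem 1.9 and the proof of Corollary 12.7]{Bes}). There is an element $J\in W$ with $J^2=-1$ whose centralizer $G:=C_W(J)$ acts on $\Ker(J-i)\subset V\otimes\C$ as the reflection group $G_{31}$. The reflecting hyperplanes of $G$ are the traces of the complexified walls.

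The map $v\mapsto v-iJv$ identifies $V$ with $\Ker(J-i)$, equivariantly for $G$. The reflecting hyperplanes become the subspaces $H\cap JH$, for $H$ a wall, and their complement is
\[X=\{v\in V\mid\text{no wall contains both $v$ and $Jv$}\}.\]
The group $G$ acts freely on $X$, and $B=\pi_1(X/G)$, with a basepoint $x_0\in C$. We view $B$ as the group of deck transformations of $\widetilde X\to X/G$, where $\widetilde X$ is the universal cover of $X$.

For $v\in V$, let $\Omega$ be an open ball centered at $v$ which meets only the walls containing $v$, and which is disjoint from $g\Omega$ for $g\in G$ outside the stabilizer $G_v$. The \nit{parabolic subgroups} of $B$ are the images of the groups $\pi_1((\Omega\cap X)/G_v)$, transported to the basepoint along arbitrary paths \cite[Sections 2.2 and 2.3]{GM}. Points $v\in X$ give the trivial subgroup, which counts as parabolic. By covering theory, the parabolic subgroups of $B$ are thus \emph{the stabilizers of the connected components of the preimages in $\widetilde X$ of the sets $\Omega\cap X$}.

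Let $D$ be a chamber and $H$ a wall. The wall $JH$ separates $D$ from $JD$ if and only if $H$ separates $J^{-1}D=-JD$ from $D$. Hence
\begin{equation}\label{eq:half}
\text{exactly one of the walls $H$ and $JH$ separates $D$ from $JD$.}
\end{equation}
In particular $JH\neq H$. So $X$, which is a union of open faces of the arrangement of walls, contains all the faces of codimension at most $1$. Moreover, exactly half of the walls separate $C$ from $JC$. The simple element $\rho$ with $\bar\rho=J$ thus has length $\ell(\Delta)/2$, and $J^2=-1$ yields
\[\rho^2=\Delta.\]

\subsection{The lattice of positive conjugators of $\rho$}

We consider the sublattice
\[Y:=\{a\in A\mid a\pre\rho a\}=\{a\in A\mid\rho^a\in A^+\}.\]
It contains all the powers of $\Delta$. For $a\in Y$, the element $\rho^a$ is simple, as its square is $\Delta$. Furthermore $[a,\rho a]\subset Y$, since $a\pre c\pre\rho a$ implies $c\pre\rho a\pre\rho c$.

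We make $Y$ a graph, with an edge labeled $s\in S$ between $a$ and $as$ whenever both lie in $Y$. If $a\in Y$ and if $s,t\in S$ are distinct prefixes of $\rho^a$, then $[a,a(s\vee t)]$ is a square or a hexagon in $Y$. We call it a \nit{cell}.

\begin{lem}\label{lem:edges}
Let $a\in Y$.
\begin{enumerate}[(1)]
\item If $b\in Y$ and $a\prec b$, then $a\prec b\wedge\rho a$.
\item For $s\in S$, we have $as\in Y$ if and only if $s\pre\rho^a$.
\item For $s\in S$, exactly one of $as$ and $as^{-1}$ lies in $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $b\wedge\rho a=a$. Multiplying by $\rho$ gives $\rho b\wedge a\Delta=\rho a$. Since $b\pre\rho b$, we get
\[b\wedge a\Delta=b\wedge\rho b\wedge a\Delta=b\wedge\rho a=a,\]
which is impossible if $a\prec b$. This proves (1). Statement (2) follows from (1) with $b=as$, and from $[a,\rho a]\subset Y$.

If $s$ is a suffix of $\rho^a$, then $s\rho^as^{-1}$ is positive, that is, $as^{-1}\in Y$. The converse follows from (2) applied to $as^{-1}$. Now let $j\in W$ be the image of $\rho^a$, and let $\alpha$ be the simple root of $s$. Then $s$ is a prefix of $\rho^a$ when $j^{-1}\alpha<0$, and a suffix when $j\alpha<0$. As $j^{-1}=-j$, exactly one of these holds.
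\end{proof}

The second part of the next lemma is proved by the usual induction on positive galleries, as in \cite{Del}.

\begin{lem}\label{lem:connected}\hfill
\begin{enumerate}[(1)]
\item Two vertices $a,b\in Y$ are joined by a path with labels in $I$ if and only if $b\in aA_I$. In particular, $Y$ is connected.
\item Filling in the cells makes $Y$ simply connected.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a\prec b$ in $Y$. By Lemma \ref{lem:edges}(1), there is $s\in S$ with $as\pre b\wedge\rho a$, and then $as\in Y$. By induction, there is an increasing path in $Y$ from $a$ to $b$.

If $a,b\in Y$ and $b\in aA_I$, then increasing paths from $a$ and from $b$ to $a\vee b$ stay in $aA_I$ by (F2), so their labels lie in $I$. The converse is clear, and this proves (1).

Now fill in the cells. We show by induction on $\ell(a^{-1}b)$ that any two increasing paths from $a$ to $b$ are homotopic. Let $s,t$ be their first labels. If $s=t$, the induction hypothesis applies at $as$. Otherwise, $c:=a(s\vee t)$ satisfies $c\pre b$, and $[a,c]$ is a cell by Lemma \ref{lem:edges}(2). Fix an increasing path from $c$ to $b$. By induction at $as$ and at $at$, our two paths are homotopic to the two sides of the cell followed by this path, hence to each other.

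Finally, given a loop, choose $n$ such that $\Delta^n$ lies above all its vertices, and join each of them to $\Delta^n$ by an increasing path. Each edge of the loop then gives two increasing paths with the same ends, so the loop is null-homotopic.
\end{proof}

\subsection{Description of the parabolic subgroups}

Let $\Sigma\subset X$ be the $G$-invariant graph whose vertices are the points $wx_0$ and whose edges are the segments $[wx_0,w\bar sx_0]$, for $w\in W$ and $s\in S$. It is the graph of chambers. Each face of codimension $2$ is surrounded by a polygon of $\Sigma$. By general position, $\pi_1(\Sigma)\to\pi_1(X)$ is onto, and its kernel is normally generated by the polygons around those faces of codimension $2$ which lie in $X$.

By Lemma \ref{lem:edges}(3), the map $a\mapsto\bar ax_0$ extends to a covering of graphs $Y\to\Sigma$.

\begin{prop}\label{prop:cover}
As a covering of $\Sigma$, the graph $Y$ is isomorphic to the preimage of $\Sigma$ in $\widetilde X$. This identifies $B$ with $C_A(\rho)$, acting on $Y$ by left multiplication.
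\end{prop}
\begin{proof}
Let $a\in Y$ and $D:=\bar aC$. Let $F$ be the face of $D$ of type $\{s,t\}$, where $s\neq t$. By (F3), we have $s\vee t\pre\rho^a$ if and only if
\begin{equation}\label{eq:cell}
\text{every wall containing $F$ separates $D$ from $JD$.}
\end{equation}
In this case the cell $[a,a(s\vee t)]$ maps bijectively onto the polygon around $F$.

If \eqref{eq:cell} holds, then by \eqref{eq:half} no two walls $H$ and $JH$ contain $F$, so $F\subset X$. Thus cells are null-homotopic in $X$. By Lemma \ref{lem:connected}(2), the image of $\pi_1(Y)$ in $\pi_1(\Sigma)$ lies in the kernel of $\pi_1(\Sigma)\to\pi_1(X)$.

Conversely, let $F\subset X$ be a face of codimension $2$, and let $v\in F$. No wall through $v$ contains $Jv$. So, for small $\varepsilon>0$, the point $v-\varepsilon Jv$ lies in a chamber $D$ having $F$ as a face, and $JD$ contains $Jv+\varepsilon v$. Every wall through $v$ separates these two points, which gives \eqref{eq:cell}. Hence the polygon around $F$ lifts to a cell at every $a\in Y$ with $\bar aC=D$, and all its lifts are closed. The image of $\pi_1(Y)$ is therefore the whole kernel. Since $Y$ is connected, the first assertion follows.

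Consequently, $B$ is the group of deck transformations of $Y\to\Sigma/G$. Left multiplication by $C_A(\rho)$ is a free action by such transformations. The fiber of the basepoint is the set of $a\in Y$ with $\bar a\in G$. For such an $a$, the simple elements $\rho^a$ and $\rho$ have the same image in $W$, so they are equal. This fiber is thus $C_A(\rho)$ itself, and $C_A(\rho)$ is the full group of deck transformations.
\end{proof}

From now on we write $B=C_A(\rho)$.

\begin{prop}\label{prop:local}
The parabolic subgroups of $B$ are the groups $B\cap aA_Ia^{-1}$, for $a\in Y$ and $I\subset S$.
\end{prop}
\begin{proof}
Chambers are convex subsets of $X$, so by Proposition \ref{prop:cover} their lifts to $\widetilde X$ are indexed by $Y$. Let $D_a$ be the lift of $\bar aC$ containing $a$. Leaving $D_a$ through a face of type $\{s\}$ leads to $D_b$, where $b$ is joined to $a$ by the edge labeled $s$.

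Let $v$ lie in the face of type $I$ of a chamber $wC$, and let $\Omega$ be as in Section \ref{sec:setting}. The stabilizer of $v$ in $W$ is $wW_Iw^{-1}$. The chambers meeting $\Omega$ are the $w'C$ with $w'\in wW_I$, and their faces of codimension $1$ which meet $\Omega$ are those of type $\{s\}$ with $s\in I$.

For $a\in Y$ with $\bar a\in wW_I$, the part of $D_a$ above $\Omega$ is connected. It lies in a component $U_a$ of the preimage of $\Omega\cap X$, and every component arises in this way. A path in such a component can be perturbed so as to avoid the faces of codimension at least $2$ and to cross walls finitely many times. Hence $U_a=U_b$ if and only if $a$ and $b$ are joined in $Y$ by a path with labels in $I$. By Lemma \ref{lem:connected}(1), this means that $b\in aA_I$.

An element $g\in B$ thus stabilizes $U_a$ if and only if $\bar gv=v$ and $ga\in aA_I$. The second condition implies the first, so the stabilizer of $U_a$ is $B\cap aA_Ia^{-1}$. Every pair $(a,I)$ occurs, by taking $v$ in the face of type $I$ of $\bar aC$.
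\end{proof}

We say that a subgroup of $A$ is \nit{stable} if it is normalized by $\rho$.

\begin{theo}\label{theo:traces}
If $P$ is a parabolic subgroup of $A$, then $B\cap P$ is a parabolic subgroup of $B$. Every parabolic subgroup of $B$ has this form, with $P$ stable.
\end{theo}
\begin{proof}
The group $Q:=P\cap P^\rho$ is parabolic by Proposition \ref{prop:intersection}. It is stable since $\rho^2$ is central, and $B\cap P=B\cap Q$. By Corollary \ref{cor:omega}(1), $\rho$ commutes with $\omega_Q$. Lemma \ref{lem:simultaneous} gives $a\in A$ such that $\rho^a$ and $(\omega_Q)^a$ are positive, which means that $a\in Y$ and that $Q^a$ is standard. Both assertions now follow from Proposition \ref{prop:local}.
\end{proof}

\subsection{Parabolic closures and intersections}

\begin{theo}\label{theo:closure}
Each $x\in B$ lies in a smallest parabolic subgroup $\PC(x)$ of $B$, namely $B\cap P(x)$. Moreover, $\PC(x^m)=\PC(x)$ for all $m\neq0$.
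\end{theo}
\begin{proof}
By Theorem \ref{theo:traces}, the group $B\cap P(x)$ is parabolic. Any parabolic subgroup of $B$ containing $x$ has the form $B\cap Q$ with $Q$ parabolic in $A$, and then $P(x)\subset Q$. The last assertion follows from Proposition \ref{prop:roots}.
\end{proof}

\begin{theo}\label{theo:intersection}
Any family of parabolic subgroups of $B$ has a parabolic intersection.
\end{theo}
\begin{proof}
We have $\bigcap_i(B\cap P_i)=B\cap\bigcap_iP_i$. Apply Proposition \ref{prop:intersection} and Theorem \ref{theo:traces}.
\end{proof}

\subsection{Adjacency in the curve graph}

The only property of irreducible parabolic subgroups that we need is that their center is infinite cyclic.

\begin{lem}\label{lem:center}
Let $B_0=B\cap Q$ be an irreducible parabolic subgroup of $B$, where $Q$ is a stable parabolic subgroup of $A$. Then $\omega_Q$ is a nonzero power of $z_{B_0}$, and $Q=P(z_{B_0})$. If $Q'\subset Q$ is a stable parabolic subgroup of $A$ such that $\omega_{Q'}$ is central in $Q$, then $Q'=1$ or $Q'=Q$.
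\end{lem}
\begin{proof}
Let $Q'\neq1$ be as in the statement. Since $Q'$ is stable, $\omega_{Q'}$ lies in $B$. It is thus a nontrivial central element of $B_0$, that is, a nonzero power of $z_{B_0}$. By Proposition \ref{prop:roots}, we get $Q'=P(\omega_{Q'})=P(z_{B_0})$. This applies in particular to $Q$ itself, and all the assertions follow.
\end{proof}

\begin{theo}\label{theo:adjacency}
Let $B_1,B_2$ be irreducible parabolic subgroups of $B$.
\begin{enumerate}[(1)]
\item We have $B_1=\PC(z_{B_1})$.
\item For $g\in B$, we have $(B_1)^g=B_2$ if and only if $(z_{B_1})^g=z_{B_2}$.
\item The groups $B_1$ and $B_2$ are adjacent if and only if $z_{B_1}$ and $z_{B_2}$ are distinct and commute.
\end{enumerate}
\end{theo}
\begin{proof}
Write $B_i=B\cap Q_i$, where $Q_i$ is a stable parabolic subgroup of $A$. Statement (1) follows from Lemma \ref{lem:center} and Theorem \ref{theo:closure}. If $(B_1)^g=B_2$, then $(z_{B_1})^g$ generates the center of $B_2$ and has positive image in $\Z$, so it equals $z_{B_2}$. The converse follows from (1), as $\PC(x^g)=\PC(x)^g$. This proves (2), and shows that $B_1\neq B_2$ is equivalent to $z_{B_1}\neq z_{B_2}$.

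If $B_1$ and $B_2$ are nested or commute elementwise, then $z_{B_1}$ and $z_{B_2}$ commute. Conversely, assume that $z_{B_1}$ and $z_{B_2}$ commute. So do their powers $\omega_{Q_1}$ and $\omega_{Q_2}$. By Corollary \ref{cor:omega}(3), there is $a\in A$ with $(Q_1)^a=A_I$ and $(Q_2)^a=A_K$. The element $\sigma:=\rho^a$ normalizes $A_I$ and $A_K$, and it commutes with $\Delta_I^2$. By Lemma \ref{lem:support}, we have $\sigma=pr$ with $p\in A_I$ and $I^r=I$. Thus $r$ permutes the components $L$ of $I$, and $(A_L)^\sigma=A_{L^r}$.

Let $I'$ be the union of the components of $I$ which lie in $K$. As $\sigma$ normalizes $A_K$, it also normalizes $A_{I'}$. Moreover, $\Delta_{I'}^2$ is central in $A_I$. Lemma \ref{lem:center}, applied to $aA_{I'}a^{-1}\subset Q_1$, shows that $I'=I$ or $I'=\varnothing$. In the first case $B_1\subset B_2$. By symmetry, it remains to treat the case where no component of $I$ lies in $K$ and no component of $K$ lies in $I$.

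By Lemma \ref{lem:commute}, each component $L$ of $I\cup K$ lies in $I$ or in $K$, say in $K$. If $L$ met $I$, it would contain a component of $I$, which is excluded. So no component of $I\cup K$ meets both $I$ and $K$. The groups $A_I$ and $A_K$ then commute elementwise and intersect trivially, and so do $B_1$ and $B_2$.
\end{proof}

\end{document}
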